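# The non-Lefschetz locus of a general complete intersection in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij, Migliore, Miró-Roig and Nagel conjectured that the non-Lefschetz locus of a general artinian complete intersection has the expected codimension, and proved this in at most four variables. We prove the conjecture in any number of variables whenever the generators are not all quadrics. For an even number $n\ge 8$ of quadrics, the only case left open, we prove that the locus is finite.

## 1. Introduction

Let $\Bbbk$ be algebraically closed and $R=\Bbbk[x_1,\dots,x_n]$. Let $A=R/(F_1,\dots,F_n)$ be an artinian complete intersection of degrees $2\le d_1\le\dots\le d_n$, and put $h_i=\dim A_i$. The *non-Lefschetz locus* $\mathcal L\subset\mathbb P^{n-1}$ consists of the linear forms $\ell$ for which some map $\ell:A_i\to A_{i+1}$ fails to have maximal rank.

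Suppose that $A$ is general and $\operatorname{char}\Bbbk=0$. Then $\mathcal L\ne\mathbb P^{n-1}$, by Stanley [St] and Watanabe [Wa]. If the socle degree $\sum(d_i-1)$ is odd, $\mathcal L$ is therefore a hypersurface. If the socle degree is $2m$, Boij, Migliore, Miró-Roig and Nagel [BMMN, Conjecture 4.3] conjectured that
$$\operatorname{codim}\mathcal L=\min\{h_m-h_{m-1}+1,\ n\},\tag{C}$$
where the empty set has codimension $n$.

**Previous results.** The conjecture was proved in [BMMN] for $n\le4$ (Theorems 4.10 and 4.13 and Section 6) and for $m\le d_n$ (Remark 4.6 and Proposition 4.7). Marangone extended the three-variable theory to rank two bundles on $\mathbb P^2$ and to conics [Ma1, Ma2]. For $n\ge5$ and $m>d_n$, I know of no earlier general bound beyond $\operatorname{codim}\mathcal L\ge1$.

**Theorem A.** *Let $\operatorname{char}\Bbbk$ be $0$ or $2$, and let $n\ge5$. Let $A$ be a general complete intersection of socle degree $2m$, with $m>d_n$.*

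1. *If $d_n\ge3$ or $n=6$, then $\mathcal L$ is empty: every nonzero linear form is a Lefschetz element.*
2. *If $d_n=2$, then $\mathcal L$ is finite.*

**Corollary B.** *In characteristic zero, (C) holds for all $n$ and all degrees, except possibly for an even number $n\ge8$ of quadrics. In that case $\operatorname{codim}\mathcal L\ge n-1$.*

Indeed, a determinantal locus in $\mathbb P^{n-1}$ of expected codimension less than $n$ is nonempty, so emptiness implies (C). The cases outside Theorem A are in [BMMN]. We do not settle whether the finite locus in the exceptional case is empty.

**Method.** As in [BMMN], we restrict the $F_i$ to a non-Lefschetz hyperplane. We work in characteristic two and exploit the fact that derivations kill squares. This idea is due to Papadakis and Petrotou [PP], and [AOPP] uses characteristic two anisotropy to prove Lefschetz properties of generic complete intersections. Here the field of definition of a non-Lefschetz form may be inseparable over the coefficient field, so some derivations may be lost. Sections 2–5 control this loss and prove finiteness. Section 6 proves emptiness by a second-order calculation in the spirit of the symmetrizer lemma [DG].

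## 2. Tools in characteristic two

Let $\mathbb F=\overline{\mathbb F}_2$, let $L\supset\mathbb F$ be a field, and let $S=L[x_1,\dots,x_w]$. Derivations of $L$ act on $S$ coefficientwise. For forms $g_1,\dots,g_s$, put $g_U=\prod_{i\in U}g_i$ and
$$c(g_1,\dots,g_s)=\operatorname{codim}\Big(\{(Dg_1,\dots,Dg_s):D\in\operatorname{Der}L\}\subset\bigoplus S_{\deg g_i}\Big).$$

Let $E_k=S_k^*$. With the action $(g\phi)(p)=\phi(gp)$, the sum $E=\bigoplus E_k$ is an injective $S$-module. For $0\ne\phi\in E_k$, the ring $S/\operatorname{Ann}\phi$ is Gorenstein, with Hilbert function $H_\phi(i)=\dim S_i\phi=H_\phi(k-i)$.

Put $\nu(\phi)=H_\phi(1)$. The *support* of $\phi$ is the vector space of dimension $\nu(\phi)$ cut out by the linear forms killing $\phi$. We can regard $\phi$ as a functional on the forms on any space containing its support.

Define $\phi^{[2]}\in E_{2k+w}$ by
$$\phi^{[2]}(x_1\cdots x_w\,x^{2\alpha})=\phi(x^\alpha)^2,$$
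with value zero on all other monomials. Then $(g\phi)^{[2]}=g^2\phi^{[2]}$. For an ideal $J$, let $J^{[2]}$ be the ideal generated by the squares of its elements.

**Lemma 2.1.** *Let $0\ne\phi\in E_k$ and $J=\operatorname{Ann}\phi$.*

- (a) *$\operatorname{Ann}\phi^{[2]}=J^{[2]}$. This ideal is stable under all derivations of $S$.*
- (b) *$J^{w+1}\subset J^{[2]}$.*
- (c) *If $c(g_1,\dots,g_s)=0$ and $g_1\cdots g_s\in J^{[2]}$, then $\sum\deg g_i>2k+w$.*
- (d) *Let $0\ne z\in J_1$. If the image of $g_U$ in $S/(z)$ lies in $(J/(z))^{[2]}$ whenever $|U|=t$, then $g_U\in J^{[2]}$ whenever $|U|=t+1$.*

*Proof.* (a) Frobenius is flat on $S$, so $S/J^{[2]}$ is Gorenstein of socle degree $2k+w$. Since $J^{[2]}$ kills $\phi^{[2]}$, it is the whole annihilator. It is stable because derivations kill squares.

(b) Localize at the origin and take $g_0,\dots,g_w\in J$. After adding elements of $J^{[2]}$, we may assume that $\mathfrak q=(g_1,\dots,g_w)$ is a parameter ideal. Gorenstein duality gives $J=\mathfrak q:u$ for some $u$, and flatness gives $J^{[2]}=\mathfrak q^{[2]}:u^2$. Now use $g_0u\in\mathfrak q$ and $g_1\cdots g_w\mathfrak q\subset\mathfrak q^{[2]}$.

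(c) By differentiating we can replace the $g_i$, one at a time, by arbitrary monomials of the same degrees. So $J^{[2]}$ contains every form of degree $\sum\deg g_i$.

(d) Write $S=S'[z]$ and $g_i=g_i'+zg_i''$ with $g_i'\in S'$, and expand modulo $z^2$. ∎

We use (a) without comment to differentiate identities of the form $g\phi^{[2]}=0$.

**Lemma 2.2.** *Let $g_1,\dots,g_s$ be forms of degree at least $2$ killing a subspace $\Phi\subset E_k$, and let $1\le b\le s$. Suppose that $g_U\phi^{[2]}=0$ whenever $\phi\in\Phi$ and $|U|=s-b+1$, and that*
$$a:=2k+w+2b-\sum\deg g_i\ge3.$$
*Put*
$$\mathfrak p=\{p\in S: p\,g_V\phi^{[2]}=0\text{ for all }\phi\in\Phi,\ |V|=s-b\},\qquad W=\{z\in S_1:z^2\in\mathfrak p\}.$$
*Then, over an extension of $L$, there is a functional $\Psi$ of degree $a$, killed by all $g_i$, with the following properties.*

- (i) *A form in $S$ of degree at most $2$ kills $\Psi$ if and only if it lies in $\mathfrak p$.*
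- (ii) *$\operatorname{codim}W\le H_\Psi(2)\le c(g_1,\dots,g_s)/b$.*
- (iii) *If $a\ge4$ and $H_\Psi(2)=\operatorname{codim}W>0$, there is a nonempty finite subscheme of $\mathbb P^{w-1}$ whose ideal agrees with $\operatorname{Ann}\Psi$ in degrees less than $a$.*

*Proof.* Choose a basis $(\phi_\alpha)$ of $\Phi$. Adjoin to $L$ independent indeterminates: scalars $t_\alpha$, the coefficients of vectors $\eta_1,\dots,\eta_b\in\bigoplus_i S_{\deg g_i-2}$, and the coefficients of linear forms $\xi_1,\dots,\xi_{a-2}$. Put $\lambda=\sum t_\alpha\phi_\alpha^{[2]}$, $\Pi=X_1\cdots X_s$, and $\partial_\eta=\sum_i\eta^{(i)}\partial/\partial X_i$. Define
$$\Psi=(\partial_{\eta_1}\cdots\partial_{\eta_b}\Pi)(g)\,\lambda .$$
Each $g_i$ kills each $g_V\phi^{[2]}$ with $|V|=s-b$, so it kills $\Psi$. Comparing coefficients of the indeterminates gives (i).

For the upper bound in (ii), consider the linear map
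$$\dot g\longmapsto\Big(\big(\partial_{\dot g}\prod_{l\ne i}\partial_{\eta_l}\Pi\big)(g)\,\lambda\Big)_{i=1}^b$$
on $\bigoplus S_{\deg g_i}$. It kills every $Dg$, because $D(g_U)\lambda=0$ for $|U|=s-b+1$. Since $\partial_\eta^2=0$ in characteristic two, it sends $\sum p_i\eta_i$ to $(p_i\Psi)_i$ for any quadrics $p_i$. Hence $bH_\Psi(2)\le c(g_1,\dots,g_s)$.

For the lower bound, put $\beta(z)=\Psi(\xi_1\cdots\xi_{a-2}z^2)$. Its coefficients have degree at most one in each indeterminate. Suppose $\beta(z)=0$. Clear denominators and write $z=\sum_M Mz_M$, where $M$ runs over monomials in the indeterminates and $z_M\in S_1$. Then $\sum M^2\beta(z_M)=0$, and different summands share no monomial. So each $\beta(z_M)$ vanishes. This gives $z_M^2\Psi=0$, that is, $z_M\in W$. Therefore, over the extension field,
$$\operatorname{codim}W\le\dim\xi_1S_1\Psi\le H_\Psi(2).$$

For (iii), put $C=S/\operatorname{Ann}\Psi$ and $\xi=\xi_1$. We now have $C_2=\xi C_1$, so $\xi:C_i\to C_{i+1}$ is onto for $i\ge1$. As $\dim C_{a-1}=\dim C_1$, it is bijective for $1\le i\le a-2$. The operators $\sigma_i=\xi^{-1}x_i$ on $C_1$ commute, because $\xi^2:C_1\to C_3$ is injective. They have $\xi$ as a cyclic vector. A form $p$ of degree $i\ge1$ equals $\xi^{i-1}\,p(\sigma)(\xi)$ in $C_i$. So the spectrum of the algebra generated by the $\sigma_i$, embedded in the chart $\xi=1$, is the required scheme. ∎

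## 3. The generic complete intersection

From now on $n\ge5$, $r=n-1$, $d=d_n$, $\sum d_i=2m+n$, and $m>d$.

By duality, $\ell$ is non-Lefschetz exactly when $(A/\ell A)_{m+1}\ne0$. These loci form a projective family over the irreducible $\mathbb Z$-scheme of regular sequences of the given degrees. By semicontinuity, it suffices to prove Theorem A at the generic point in characteristic two. So let the coefficients of the $F_i$ be independent indeterminates over $\mathbb F$, generating a field $K$.

The scheme $\Gamma=V(F_1,\dots,F_r)\subset\mathbb P^r$ is finite, smooth over $K$, and disjoint from $V(F_n)$.

**Lemma 3.1.** *The following hold over any algebraically closed extension of $K$.*

- (a) *The points of $\Gamma$ in any hyperplane are linearly independent.*
- (b) *Let $\phi\ne0$ have degree $k\ge1$ and be killed by all $F_i$. Put $\nu=\nu(\phi)$. If $n\ge2\nu+1$ and $k>m+\nu-n/2$, then $\phi$ is a combination of evaluations at points of $\Gamma$ lying in its support.*

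*Proof.* (a) A minimal dependent subset has $b+1$ points spanning a $\mathbb P^{b-1}$, with $2\le b\le r$. Such sets depend on $br+b-1$ parameters. They impose $b+1$ conditions on each of $F_1,\dots,F_r$, and $(b+1)r>br+b-1$.

(b) Let $\Lambda$ be the support. Dimensions below are affine. We claim that if $\Lambda\cap V(F_1,\dots,F_t)$ has dimension at least $e\ge2$, then
$$t\le\nu-e+\frac{2(n-\nu)}{e+1}.\tag{1}$$
The right side increases with $\nu$ and decreases with $e$. So, to prove the claim, we may assume that some component $Z$ has dimension $e$ and spans $\Lambda$. Choose $\Lambda=Z_0\supset\dots\supset Z_t=Z$, where $Z_i$ is a component of $Z_{i-1}\cap V(F_i)$. For $t-\nu+e$ indices, $F_i$ vanishes on $Z_{i-1}$. This variety is defined over the algebraic closure of $\mathbb F(\Lambda,F_1,\dots,F_{i-1})$.

By Castelnuovo's bound, an irreducible nondegenerate variety of codimension $b$ lies on at most $\binom{b+1}2$ independent quadrics. So each such vanishing imposes at least $e\nu-\binom e2\ge\nu(e+1)/2$ conditions on $F_i$. Since $\Lambda$ depends on $\nu(n-\nu)$ parameters, there can be at most $\nu(n-\nu)$ conditions in all. This proves (1).

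For $2\le e\le\nu$, the value $t=n+1-2e$ satisfies (1) only if $n-\nu\le e+1$. That forces $e=\nu$, $n=2\nu+1$ and $t=2$.

We exclude this case as follows. The vanishing of $F_1,F_2$ on $\Lambda$ already imposes at least $\nu(\nu+1)=\nu(n-\nu)$ conditions. Hence the restrictions of $F_3,\dots,F_{\nu+3}$ to $\Lambda$ have algebraically independent coefficients. They kill a nonzero functional of degree $k\ge m$, which can be chosen over their coefficient field. Lemma 2.1(b),(c) then gives $d_3+\dots+d_{\nu+3}>2m+\nu$. But this sum is at most $2m+\nu-1$.

Thus $\dim\Lambda\cap V(F_1,\dots,F_{n+1-2e})<e$ for $2\le e\le\nu$. On $\Lambda$, the ideal $(F_1,\dots,F_r)$ therefore contains a regular sequence of degrees $d_{n+1-2e}$, for $2\le e\le\nu$. This sequence defines a finite scheme $Y$. Its coordinate ring equals $H^0(\mathcal O_Y(i))$ in degrees $i\ge\rho:=\sum_{e=2}^\nu(d_{n+1-2e}-1)$. It follows that, on $\Lambda$, the ideal $(F_1,\dots,F_r)$ is saturated in degrees at least $\rho+d_r$. Finally,
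$$\rho+d_r-1=\sum_{e=1}^\nu(d_{n+1-2e}-1)\le\frac12\sum_{i>n-2\nu}(d_i-1)\le m+\nu-\frac n2<k.$$
So $\phi$ is killed by the ideal of the reduced scheme $\Gamma\cap\mathbb P\Lambda$. ∎

### Standing notation

Assume $\mathcal L\ne\emptyset$, and let $\ell$ be the generic point of a component of maximal dimension. After permuting variables, normalize its $x_n$-coefficient to $1$. Eliminating $x_n$ restricts the $F_i$ to forms $f_1,\dots,f_n$ in $x_1,\dots,x_r$ with no common zero. Let $L$ be generated over $\mathbb F$ by their coefficients. Put
$$S=L[x_1,\dots,x_r],\quad I=(f_1,\dots,f_n),\quad I'=(f_1,\dots,f_r),$$
$$c=c(f_1,\dots,f_n),\qquad c'=c(f_1,\dots,f_r).$$
There is a nonzero $\phi\in E_{m+1}$ killed by $I$. Every such functional, even over $\overline L$, satisfies
$$c'\le c\le r-\dim\mathcal L\le\nu(\phi).\tag{2}$$

For the middle inequality, note that $c$ is the number of coefficients of the $f_i$ minus $\operatorname{trdeg}L$, since $\mathbb F$ is perfect. The field $K(\ell)$ has transcendence degree $\operatorname{trdeg}K+\dim\mathcal L$. It is generated over $L$ by the $r$ coordinates of $\ell$ and the coefficients of the $(F_i-f_i)/\ell$. Counting gives the inequality. For the last inequality, the linear forms in $n$ variables killing $\phi$ form a $\mathbb P^{r-\nu(\phi)}$ inside $\mathcal L$.

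Let $\mathfrak g\subset S$ be the saturation of $I'$, which is the ideal of $\Gamma\cap V(\ell)$. By Lemma 3.1(a) it is generated in degrees at most $2$. We record two consequences.

**(G1)** *A functional of degree greater than $d$ killed by $\mathfrak g$ and $f_n$ is zero.* Indeed, it is a combination of evaluations at independent points where $f_n\neq0$.

**(G2)** *If Lemma 2.2(iii) applies to $f_1,\dots,f_r$ with $a>d$, then $\mathfrak g\subset\mathfrak p$.* Indeed, the finite scheme lies in $V(I')$, so $\mathfrak g$ kills $\Psi$. Now use Lemma 2.2(i).

## 4. Quadrics

Suppose $d=2$, so that $n=2m$. A nonzero functional $\psi$ of degree $k$ killed by $I$ has $\nu(\psi)\ge k$. This is because, on its support, $I$ contains a complete intersection of quadrics.

**Claim.** *There is no pair $(\psi,\delta)$ with $0\neq\psi\in E_k$, $I\psi=0$, $\delta\ge1$, $k+\delta\ge m+1$, and $f_U\psi^{[2]}=0$ for all $U\subset\{1,\dots,n\}$ of size $n-\delta\geq 0$.*

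Take such a pair with $\delta$ maximal. Apply Lemma 2.2 to $f_1,\dots,f_n$ and $\Phi=L\psi$, with $b=\delta+1$. Then $a\ge3$. If $z\in W$ and $z\psi\neq0$, then $(z\psi,\delta+1)$ is another pair. So $W=(\operatorname{Ann}\psi)_1$, and likewise $\Psi\ne0$.

A nonzero cubic $\Psi'\in S\Psi$ has $H_{\Psi'}(2)=\nu(\Psi')\ge3$, so $H_\Psi(2)\ge3$. Hence
$$(\delta+1)\max\{3,\ m+1-\delta\}\le c\le2m-1.$$
The left side is at least $2m$ for every $\delta\ge1$. This proves the claim.

Now take $0\neq\phi\in E_{m+1}$ killed by $I$, and put $\nu=\nu(\phi)$. By Lemma 2.1(b), Lemma 2.2 applies to $\phi$ with $b=1$ and $a=3$. With the claim it gives $c\ge\nu$. By (2), $\dim\mathcal L=r-\nu$.

Suppose $\nu<r$, and restrict the $f_i$ to the support $\Lambda$ of $\phi$. Derivations killing the $\nu(r-\nu)$ coordinates of $\Lambda$ commute with restriction. Hence
$$c(f_1|_\Lambda,\dots,f_n|_\Lambda)\le c+\nu(r-\nu)\le\nu(n-\nu).$$
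Apply Lemma 2.2 on $\Lambda$ with $b=n-\nu$, so that $a=n-\nu+2\ge4$. Lemma 2.1(d), applied $r-\nu$ times, and the claim show that $W=0$. So $H_\Psi(2)=\nu$, and (iii) gives a common zero of the $f_i$. This contradiction shows that $\nu=r$ and proves Theorem A(2).

Finally let $n=6$, so that $c\le5$. Since $\ell:A_2\to A_3$ is not injective, $\dim(S/I)_3\ge6$. As $\dim S_3=35$, there is a nonzero syzygy $\sum a_if_i=0$ with linear $a_i$. The $f_i$ are linearly independent, because dependence has codimension $10$. So the $a_i$ span a space of dimension at least $2$.

If the dimension is $2$, then $I_2$ contains a pencil $z\langle x,y\rangle$. This condition has codimension at least $18-10>5$, so it cannot hold. If the dimension is at least $3$, then $I+(a_1,\dots,a_6)$ contains all cubics. The map $(g_i)\mapsto\sum a_ig_i\in(S/I)_3$ is then onto and kills every $Df$. Thus $c\ge6$, a contradiction. So $\mathcal L=\emptyset$ for six quadrics.

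## 5. First-order structure when $d\ge3$

Assume $d\ge3$ for the rest of the paper.

**Proposition 5.1.** *There is no pair $(\psi,\delta)$ with $0\ne\psi\in E_k$, $I\psi=0$, $\delta\ge2$, $k+\delta\ge m+1$, and*
$$f_U\psi^{[2]}=0\quad\text{for all }U\subset\{1,\dots,r\}\text{ of size }r-\delta+1\ge0.\tag{3}$$

*Proof.* Take a pair with $\delta$ maximal, and put $\nu=\nu(\psi)$. Apply Lemma 2.2 to $f_1,\dots,f_r$ and $\Phi=L\psi$, with $b=\delta$. Here $a\ge d+1\ge4$. As in Section 4, maximality gives $W=(\operatorname{Ann}\psi)_1$ and $\Psi\ne0$.

*Step 1: $H_\Psi(2)>\nu$.* Otherwise (G2) applies. Over $\overline L$ we can then write
$$f_V\psi^{[2]}=\sum_\zeta\alpha_{V,\zeta}\operatorname{ev}_\zeta\qquad(|V|=r-\delta),$$
where $\zeta$ runs over $V(I')$. Apply $\partial/\partial x_l$ to (3). The resulting functionals have positive degree and the points are independent, so
$$\sum_{i\in U}\frac{\partial f_i}{\partial x_l}(\zeta)\,\alpha_{U\setminus i,\zeta}=0.$$
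Thus the element $(\alpha_{V,\zeta})_V$ of $\bigwedge^{r-\delta}\overline L^{\,r}$ has zero wedge product with every column of the Jacobian matrix at $\zeta$. That matrix has rank $r-1>r-\delta$, so the element is zero. This contradicts $\Psi\ne0$. We conclude that
$$\delta(\nu+1)\le c'\le n-1.\tag{4}$$

*Step 2: reduction to one point.* Suppose $k\ge1$, so that $\nu\ge1$. By (4), $n\ge2\nu+3$ and
$$n-(2\nu+2\delta-2)\ge(\delta-2)(\nu-1)+1>0.$$
Hence $k>m+\nu-n/2$. By Lemma 3.1, $\psi$ is a combination of evaluations at $\nu$ independent points of $\Gamma$. By (G1), $k\le d$.

If $\nu\le1$, including the case $k=0$, put $\psi_0=\psi$. If $\nu\ge2$, choose a linear form $z$ over $\overline L$ such that $\psi_0=z\psi$ is a single evaluation. Let $k_0\in\{k,k-1\}$ be the degree of $\psi_0$. It still satisfies (3). As a functional in $n$ variables it is, up to a scalar, defined over the separable closure of $K$.

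*Step 3.* Every derivation of $K$ extends to its separable closure, so $c(F_1,\dots,F_n)=0$ there. By Lemma 2.1(d), $F_U$ kills $\psi_0^{[2]}$, formed in $n$ variables, for $U\subset\{1,\dots,r\}$ of size $r-\delta+2$. Lemma 2.1(c) gives
$$2k_0+n<\deg F_U\le2m+n-d-2(\delta-2).$$
Thus $2k_0<2(m+1-\delta)+2-d\le2k+2-d$. This forces $k_0=k-1$, $\nu\ge2$, $d=3$ and $k=m+1-\delta\le3$. Now (4) gives
$$3\delta\le n-1\le2m-2\le2\delta+2.$$
So $\delta=2$, $n=7$, $k_0=2$, and $f_1,\dots,f_6$ are quadrics.

In suitable coordinates $\operatorname{Ann}\psi_0=(x^3,z_1,\dots,z_5)$. Five of the quadrics have independent differentials at the point. Modulo $(x^6,z_1^2,\dots,z_5^2)$, their product is a nonzero multiple of $x^5z_1\cdots z_5$. This contradicts (3). ∎

Fix $0\ne\phi\in E_{m+1}$ killed by $I$. Put
$$J=\operatorname{Ann}\phi,\qquad P=f_1\cdots f_n,\qquad Q=f_1\cdots f_r,\qquad\omega=Q\phi^{[2]}\in E_{d+1}.$$
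By Lemma 2.1(b), $J\omega=0$.

Put $M_t=\bigoplus_{i=1}^nS_{d_i+t}$ and $T=\{Df:D\in\operatorname{Der}L\}\subset M_0$. For $g\in T$, let $D_g$ be the unique derivation with $D_gf=g$. Let
$$T_n=\{g\in S_d:(0,\dots,0,g)\in T\},$$
which we also regard as a subspace of $T$. It has codimension $c-c'$ in $S_d$. Differentiating $P\phi^{[2]}=0$ gives $T_n\omega=0$. Hence
$$c-c'\ge H_\omega(d)=\nu(\omega).\tag{5}$$

**Proposition 5.2.** *We have $c'=0$, $c=\nu(\phi)$ and $T_n=(\operatorname{Ann}\omega)_d$. The ideals $J$ and $\operatorname{Ann}\omega$ agree in degrees at most $2$.*

*Proof.* Put $W_0=(\operatorname{Ann}\omega)_1$ and $W_1=\{z\in S_1:zW_0\phi=0\}$. For $y\in W_0$ we have $Q(y\phi)^{[2]}=y^2\omega=0$. So Lemma 2.2 applies to $f_1,\dots,f_r$ and $\Phi=W_0\phi$, with $b=1$ and $a=d+1$. Proposition 5.1 with $\delta=2$ shows that $W=W_1$. Together with (5), this gives
$$\operatorname{codim}W_1\le c',\qquad\operatorname{codim}W_0\le c-c'.$$
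One of these codimensions is at most $r/2$. Since $W_0W_1\phi=0$, one of the spaces $W_0\phi$, $W_1\phi$ consists of functionals of degree $m$ with $\nu\le r/2$. By Lemma 3.1(b) and (G1), that space is zero.

Suppose $W_1\phi=0$. Then $c'\ge\nu(\phi)\ge c$, so $\omega=0$ by (5). Lemma 2.2 now applies to $\Phi=L\phi$, with $b=1$ and $a=d+3$. By Proposition 5.1, $W=J_1$. Thus $\nu(\phi)\le H_\Psi(2)\le c'\le\nu(\phi)$, and (G2) gives $\mathfrak g\subset\mathfrak p$. For each $p\in\mathfrak g$ of degree at most $2$, Proposition 5.1 with $\delta=2$ then gives $p\phi=0$. This contradicts (G1).

So $W_0\phi=0$, and $\nu(\omega)=\nu(\phi)\ge c$. The first three assertions follow from (5). Finally, if a quadric $p$ kills $\omega$, then $Q(p\phi)^{[2]}=0$. Since $d\ge3$, we have $\deg Q\le2(m-1)+r$. Lemma 2.1(c) gives $p\phi=0$. ∎

**Proposition 5.3.**

- (a) *The functionals of degree $d+1$ killed by $T_n$ are the multiples of $\omega$. No nonzero functional of higher degree is killed by $T_n$. Equivalently, $T_n$ generates the ideal $\mathfrak t=(\operatorname{Ann}\omega)_{\ge d}$.*
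- (b) *$J_1=0$. Hence $c=r$ and $\mathcal L$ is finite.*

*Proof.* (a) Extend scalars to $\overline L$. If $T_n$ kills $\omega'\in E_{d+1}$, then $y\omega'=\sigma(y)\omega$ for some linear map $\sigma:S_1\to S_1$. The quadrics $y\sigma(z)+z\sigma(y)$ kill $\omega$, and hence kill $\phi$. Therefore there is $\phi'\in E_{m+1}$ with $y\phi'=\sigma(y)\phi$ for all $y$. It is killed by $I$ and by $J_1$.

In particular, $\sigma$ induces an endomorphism of $S_1/J_1$. Let $\alpha$ be an eigenvalue. Then $\nu(\phi'+\alpha\phi)<\nu(\phi)=c$, so $\phi'=\alpha\phi$ by (2). Hence $\omega'=\alpha\omega$.

If $T_n$ kills a nonzero $\omega''\in E_{d+2}$, then $S_1\omega''=\langle\omega\rangle$. This gives $\nu(\omega'')=1$, and so $\nu(\phi)=\nu(\omega)=1$. Then $\phi$ is evaluation at a common zero of the $f_i$, which is impossible. The statement in higher degrees follows.

(b) Let $z\in J_1$ and $i\le r$. By Lemma 2.1(b),
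$$zQ\phi^{[2]}=0,\qquad zf_n(Q/f_i)\phi^{[2]}=0.$$
Apply $D_g$ with $g\in T_n$. The first identity gives $D_gz\in J$. In the derivative of the second, the term containing $D_gz$ vanishes by Lemma 2.1(b). So $T_n$ kills $z(Q/f_i)\phi^{[2]}$. This functional has degree $d+d_i$, so it is zero by (a).

Applying $\partial/\partial x_l$ to the first identity now gives $(\partial z/\partial x_l)\,\omega=0$ for all $l$. Hence $z=0$. ∎

Since $c'=0$, the coefficients of $f_1,\dots,f_r$ are algebraically independent. In particular $I'$ is a complete intersection. Write $I'=\operatorname{Ann}\tau$, with $\tau\in E_{2m-d+1}$, and put $\mu=\tau^{[2]}$. As $I'^{[2]}:Q=I'$, the functional $Q\mu$ is a nonzero multiple of $\tau$. Write
$$\phi=u\tau,\qquad u\in S_j,\qquad j=m-d\ge1.$$
Then $\phi^{[2]}=u^2\mu$ and $f_nu\in I'$. Since $\omega\ne0$,
$$u^2\notin I'.\tag{6}$$

**Proposition 5.4.** *We have $J_2=I_2$. If $v\in S_{j+1}$ and $p\in S_2$ satisfy*
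$$(v^2+pu^2)(P/f_i)\mu=0\qquad(1\le i\le n),\tag{7}$$
*then $v\in S_1u+I'$.*

*Proof.* Apply $D_g$ to (7), with $g\in T_n$. The equation for $i=n$ gives $(D_gp)\omega=0$, so $D_gp\in J$. For $i\le r$, the term containing $D_gp$ vanishes by Lemma 2.1(b). Thus $T_n$ kills $(v^2+pu^2)(Q/f_i)\mu$, which has degree $d+d_i-1$. By Proposition 5.3 this functional equals $\alpha_i\omega$, where $\alpha_i\in L$ and $\alpha_i=0$ unless $d_i=2$.

Put $\tilde p=p+\sum\alpha_if_i$. Then $(v^2+\tilde pu^2)(Q/f_i)\mu=0$ for all $i\le r$. Differentiating $(v^2+\tilde pu^2)Q\mu=0$ therefore gives $(D\tilde p)\omega=0$ for every derivation $D$ of $S$.

Taking $D=\partial/\partial x_l$ and using $J_1=0$ shows that $\tilde p$ is *diagonal*, meaning a combination of the $x_l^2$. Let $\Delta$ be the space of diagonal quadrics in $J$. We have shown that $D\tilde p\in\Delta$ for all $D\in\operatorname{Der}L$.

We claim that $\Delta=0$. Every $p\in J_2$ satisfies (7) with $v=0$, by Lemma 2.1(b). By genericity of $f_1,\dots,f_r$, no nonzero element of $I_2$ is diagonal. So $\tilde p=p$ for $p\in\Delta$, and $\Delta$ is stable under $\operatorname{Der}L$. The entries of its reduced echelon basis are then killed by all derivations, so they are squares. Hence $\Delta$ is spanned by squares $z^2$ of linear forms. But $z^2\omega=Q(z\phi)^{[2]}=0$ implies $z\phi=0$ by Lemma 2.1(c), and so $z=0$. This proves the claim.

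For arbitrary $v,p$ satisfying (7), all derivations of $L$ therefore kill $\tilde p$. So $\tilde p=z^2$ for some $z\in S_1$. Then $Q\big((v+zu)\tau\big)^{[2]}=0$, and Lemma 2.1(c) gives $v+zu\in I'$. When $v=0$, this forces $z=0$ and $p\in I_2$. ∎

## 6. Emptiness

We will contradict (6). For $g,g'\in\bigoplus_t M_t$, put
$$P_g=\sum_i g_i\frac P{f_i},\qquad P_{g,g'}=\sum_{i\ne l}g_ig'_l\frac P{f_if_l}.$$
Note that $P_{g,g}=0$. For $g\in T$, put $u_g=D_gu$. Differentiating $uP\mu=0$ gives
$$(u_gP+uP_g)\mu=0.\tag{8}$$

### 6.1. The second-order calculation

**Proposition 6.1.** *If $\sum y_\alpha g_\alpha=0$ with $y_\alpha\in S_1$ and $g_\alpha\in T$, then $\sum y_\alpha u_{g_\alpha}\in S_1u+I'$.*

*Proof.* Put
$$\mathcal K=\{v\in S_{j+1}:vP\mu=0\},\qquad\mathcal H=\{h\in M_{-1}:u^2P_h\mu=0\}.$$
For $h\in M_{-1}$ and $v,v'\in\mathcal K$, put $\theta_h(v,v')=\mu(vv'P_h)$.

The linear functions on $M_{-1}$ vanishing on $\mathcal H$ are the functions $h\mapsto\mu(pu^2P_h)$ with $p\in S_2$. So Proposition 5.4 gives the implication
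$$\theta_h(v,v)=0\text{ for all }h\in\mathcal H\quad\Longrightarrow\quad v\in S_1u+I'.\tag{9}$$

The map $M_0\to E_1$, $g\mapsto u^2P_g\mu$, is onto because $\nu(\omega)=r$. It kills $T$ by (8). Since $c=r$, its kernel is $T$. In particular $S_1\mathcal H\subset T$.

For $v\in\mathcal K$, the function $g\mapsto\mu(uvP_g)$ on $M_0$ vanishes on $T$, again by (8). Call $v$ *normalized* if this function is identically zero. By the previous paragraph, any $v\in\mathcal K$ can be normalized by adding an element of $S_1u$. Also $\theta_h(S_1u,\mathcal K)=0$ for $h\in\mathcal H$, so normalizing does not affect these forms $\theta_h$.

Fix a normalized $v$, and put $\gamma(g,g')=\mu(vu_gP_{g'})$ for $g\in T$ and $g'\in M_0$. We claim that
$$\gamma(g,g')+\gamma(g',g)=\mu(uvP_{g,g'})\qquad(g,g'\in T).\tag{10}$$
The values of $\mu$ on monomials are squares, so $D_g$ commutes with $\mu$. Differentiate $\mu(uvP_{g'})=0$. The term $\mu(uvP_{D_gg'})$ vanishes by normalization, which leaves
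$$\gamma(g,g')+\mu\big(u(D_gv)P_{g'}\big)+\mu(uvP_{g,g'})=0.$$
By (8) and the analogous identity for $v$, the middle term equals $\mu\big(u_{g'}(D_gv)P\big)=\mu(u_{g'}vP_g)$. This proves (10).

*Koszul relations.* Fix $y,z\in S_1$. For $h\in\mathcal H$, put $w_h=zu_{yh}+yu_{zh}$. It depends linearly on $h$ and lies in $\mathcal K$ by (8). For $h'\in M_{-1}$,
$$\theta_{h'}(v,w_h)=\gamma(yh,zh')+\gamma(zh,yh').\tag{11}$$
When $h'=h$, this equals $\mu(uvyzP_{h,h})=0$ by (10). Taking $v$ to be the normalization of $w_h$, we get $\theta_h(w_h,w_h)=0$ for every $h\in\mathcal H$.

Write $h=\sum t_ih_i$ in a basis of $\mathcal H$. In characteristic two the last identity reads
$$\sum_{i,l}t_i^2t_l\,\theta_{h_l}(w_{h_i},w_{h_i})=0.$$
The monomials $t_i^2t_l$ are distinct and $L$ is infinite, so every coefficient vanishes. By (9) and linearity, $w_h\in S_1u+I'$ for all $h\in\mathcal H$.

For normalized $v$ and any $h'\in M_{-1}$, the function $\theta_{h'}(v,\cdot)$ kills $S_1u$. It also kills $I'_{j+1}$, because $f_iP_{h'}\in(P,f_i^2)$. So (11) vanishes for all $h'$, $y$ and $z$. The tensors $y\otimes zh'+z\otimes yh'$ span the kernel of $S_1\otimes M_0\to M_1$. Hence, for $h\in\mathcal H$,
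$$\sum y_\alpha g_\alpha=0\quad\Longrightarrow\quad\sum\gamma(y_\alpha h,g_\alpha)=0.\tag{12}$$

*Arbitrary relations.* Let $w=\sum y_\alpha u_{g_\alpha}$ be as in the statement. It lies in $\mathcal K$ by (8). For normalized $v$ and $h\in\mathcal H$, equations (10) and (12) give
$$\theta_h(v,w)=\sum\gamma(g_\alpha,y_\alpha h)=\sum\gamma(y_\alpha h,g_\alpha)+\mu\big(uvP_{\sum y_\alpha g_\alpha,\,h}\big)=0.$$
Take $v$ to be the normalization of $w$ and apply (9). ∎

### 6.2. End of the proof of Theorem A

Let $q=\dim I_2\le r$ be the number of quadrics among the $f_i$. Let
$$G_2\xrightarrow{\ \partial_2\ }G_1\xrightarrow{\ \partial_1\ }G_0=T_n\otimes S(-d)\longrightarrow\mathfrak t$$
be the beginning of the minimal free resolution.

We first show that $\partial_1$ has linear entries, and that so does $\partial_2$ if $r\ge5$ or $q=0$. Put $C=S/\operatorname{Ann}\omega$. For $t\ge d+1$, Koszul homology and Gorenstein duality give
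$$\operatorname{Tor}_i(\mathfrak t,L)_{i+t}\cong\operatorname{Tor}_{i+1}(C,L)_{i+t}\cong\operatorname{Tor}_{r-i-1}(C,L)^*_{(r-i-1)+(d+2-t)}.$$
Here $d+2-t\le1$. By Propositions 5.2–5.4, $\operatorname{Ann}\omega$ contains no linear form, and its quadrics are spanned by a regular sequence of length $q$. So the last group vanishes if $r-i-1\ge2$, and also if $r-i-1=1$ and $q=0$. Since $r\ge4$, the assertion follows.

For $g\in T_n$, equation (8) says
$$f_nu_g+gu\in I'.\tag{13}$$
Define $\rho:G_0\to S$ by $g\mapsto u_g$. By Proposition 6.1, there is a map $s:G_1\to S$ of degree $-d$ with
$$\rho\partial_1\equiv us\pmod{I'}.\tag{14}$$

**Case 1.** *For some $0\le b\le r$, we have $s\partial_2\equiv0$ modulo $\mathfrak c=(f_1,\dots,f_b)$, and no $r-2$ of these $b$ generators have degree sum at most $r+1$.*

The composition factors of $S/\mathfrak t$ are $L(-i)$ with $i\le d+1$. The Koszul resolution of $S/\mathfrak c$ gives
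$$\operatorname{Ext}^2(L(-i),S/\mathfrak c)_{-d}\cong\operatorname{Tor}_{r-2}(L,S/\mathfrak c)_{r+i-d}=0.$$
Hence $\operatorname{Ext}^1(\mathfrak t,S/\mathfrak c)_{-d}=0$. So $s\equiv\alpha\partial_1$ modulo $\mathfrak c$ for some linear map $\alpha:T_n\to L$.

By (14), the map $g\mapsto(u_g+\alpha(g)u)\tau$ extends to a homomorphism $\mathfrak t\to E$. As $E$ is injective, it has the form $g\mapsto g\chi$ with $\chi\in E_{m+1+d}$. Now $T_n$ kills $f_i\chi$ for $i\le r$, and by (13) it kills $f_n\chi+\phi$. These functionals have degree at least $m+1\ge d+2$, so they vanish by Proposition 5.3.

Thus $\chi\in S\tau$ and $u\in(f_n)+I'$. Since $f_nu\in I'$, we get $u^2\in I'$, contradicting (6).

**Case 2.** *$m+1<d_{r-1}+d_r$.*

Work in $\bar S=S/(f_1,\dots,f_{r-2})$, which has depth $2$. There we can write
$$f_nu=af_{r-1}+a'f_r,\qquad f_nu_g+gu=a_gf_{r-1}+a'_gf_r,$$
with $a_g,a'_g$ depending linearly on $g\in T_n$.

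Consider a linear syzygy $\sum y_\alpha g_\alpha=0$ of $T_n$. The hypothesis implies $j+1<d_{r-1}$. So Proposition 6.1 gives $\sum y_\alpha u_{g_\alpha}=zu$ in $\bar S$, for some linear form $z$. The regular sequence $f_{r-1},f_r$ has no syzygy of degree $m+1$. Hence $\sum y_\alpha a_{g_\alpha}=za$ and $\sum y_\alpha a'_{g_\alpha}=za'$.

It follows that the maps $g\mapsto ua_g+au_g$ and $g\mapsto ua'_g+a'u_g$ extend to homomorphisms $\mathfrak t\to\bar S$. Since $\bar S$ has depth $2$, they are multiplication by elements $p,p'\in\bar S$. For all $g\in T_n$,
$$gu^2=u(f_nu_g+gu)+u_g(f_nu)=g(pf_{r-1}+p'f_r)\quad\text{in }\bar S.$$
As $\mathfrak t$ contains a nonzerodivisor on $\bar S$, we again get $u^2\in I'$.

**Case 3.** *$r=5$ and $j=1$.*

By (13), $uT_n\subset f_nS_1+I'$. The image of $f_nS_1$ in $S/I'$ has dimension at most $4$, because $f_nu\in I'$. As $T_n$ has codimension $5$, we get $H_\phi(d)\le9$. But $\phi$ has degree $d+2$, so $H_\phi(d)=H_\phi(2)=15-q\ge10$. This is a contradiction.

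**The cases are exhaustive.** If $\partial_2$ is linear, then by (14) the entries of $s\partial_2$ lie in $J_2=I_2$. So Case 1 applies with $b=q$ when $r\ge6$, when $r=5$ and $q\le2$, and when $r=4$ and $q=0$. For the remaining possibilities, note that
$$d_{r-1}+d_r-(m+1)=j+2-\sum_{i\le r-2}(d_i-1).$$

- If $r=5$ and $q\ge3$, then Case 2 applies for $j\ge2$ and Case 3 for $j=1$.
- If $r=4$, $d_1=2$ and $j+1\ge d_2$, then Case 2 applies.
- If $r=4$, $d_1=2$ and $j+1<d_2$, then (14) already holds modulo $f_1$. The generic quadric $f_1$ is irreducible, so we can cancel $u$ and get $s\partial_2\equiv0$ modulo $f_1$. Case 1 applies with $b=1$.

Thus the assumption $\mathcal L\neq\emptyset$ is false when $d\ge3$. Together with Section 4, this proves Theorem A. ∎
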